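\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,latexsym,enumerate}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\oo}{\infty}
\newcommand{\oline}[1]{\overline{#1}}
\newcommand{\nor}[2]{\left\|#1\right\|_{#2}}
\newcommand{\pars}[1]{\left(#1\right)}
\newcommand{\mcl}{\mathcal}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newproof{proof}{Proof}
\newproof{pfcone}{Proof of Theorem \ref{T:cone}}
\newproof{pfconvex}{Proof of Theorem \ref{IT:convex}}
\newproof{pfmain}{Proof of Theorem \ref{IT:main}}
\newproof{pfdc}{Proof of Theorem \ref{IT:dc}}
\newproof{pfsignals}{Proof of Proposition \ref{P:signals}}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{theorem}{section}

\begin{document}

\title{The optimal homogenization exponent for smooth nonconvex Hamilton-Jacobi equations}
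\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal exponent for the rate of periodic homogenization of coercive Hamilton-Jacobi equations with smooth data. In every dimension $d \ge 2$, we construct a single $C^\oo$ Hamiltonian and a single $C^\oo_c$ initial datum for which the error is $\epsilon^{1/3+o(1)}$. Hence no amount of differentiability improves the exponent of Capuzzo-Dolcetta and Ishii. The construction places an equation with several oscillating driving signals inside the periodic cell. It also shows that the effective Hamiltonian of a smooth Hamiltonian can fail to be a difference of convex functions.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

This paper concerns the speed at which the viscosity solution of
\begin{equation}
	u^\epsilon_t + H(Du^\epsilon,x/\epsilon) = 0 \quad \text{in } \RR^d \times (0,\oo), \qquad u^\epsilon(\cdot,0) = u_0 \quad \text{on } \RR^d \label{E:main}
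\end{equation}
approaches, as $\epsilon \to 0$, the solution of
\begin{equation}
	u_t + \oline{H}(Du) = 0 \quad \text{in } \RR^d \times (0,\oo), \qquad u(\cdot,0) = u_0 \quad \text{on } \RR^d. \label{E:effective}
\end{equation}
Here $H = H(p,y)$ is coercive in $p$ and periodic in $y$, and $\oline{H}$ is the effective Hamiltonian of Lions, Papanicolaou, and Varadhan \cite{LPV}; see also Evans \cite{E}.

For Lipschitz $H$ and $u_0$, Capuzzo-Dolcetta and Ishii \cite{CDI} bounded the error by $C\epsilon^{1/3}$. When $H$ is convex in $p$, the optimal rate is $\epsilon$. This was proved by Tran and Yu \cite{TY}, who used an argument of Burago \cite{Bu} and followed work of Mitake, Tran, and Yu \cite{MTY} and Cooperman \cite{C1}. Tran and Yu name the nonconvex case as the main remaining problem of the quantitative theory, and they observe that the initial datum may affect the answer. Cooperman \cite{C2} then found nonconvex examples with an error of order at least $\epsilon^{1/2}$. The optimal rate for nonconvex Hamiltonians that are only Lipschitz has been taken up again very recently; see \cite[Remark 1.3]{LWZ} and the work cited there, which we have not been able to consult. We claim nothing new for that class.

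Our question is whether the exponent improves when the data are smooth. There is a good reason to expect that it does. A slow rate requires the correctors to change completely under very small changes of the slope. The direct way to force this is to make $H$ oscillate rapidly in $p$, and bounds on higher derivatives forbid it. Nevertheless, the answer is negative.

Call $H$ \emph{admissible} if it is $C^\oo$, $\ZZ^d$-periodic in $y$, uniformly coercive in $p$, and all of its derivatives of positive order are bounded.

\begin{theorem} \label{IT:main}
	For every $d \ge 2$, there exist an admissible $H$, a datum $u_0 \in C^\oo_c(\RR^d)$, and $C > 0$ such that, for all sufficiently small $\epsilon > 0$,
	\begin{equation}
		\epsilon^{1/3} e^{-3 |\log \epsilon|^{5/6}} \le \sup_{B_1} \pars{ u^\epsilon - u}(\cdot,1) \le \nor{u^\epsilon - u}{\RR^d \times [0,1]} \le C \epsilon^{1/3}. \label{E:twosided}
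	\end{equation}
	In particular, $\log \nor{u^\epsilon - u}{\RR^d \times [0,1]} / \log \epsilon \to 1/3$ as $\epsilon \to 0$.
\end{theorem}

The last inequality in \eqref{E:twosided} is the estimate of \cite{CDI}, and the first is the new one. We stress that $H$ and $u_0$ do not depend on $\epsilon$, and that the bound holds for all small $\epsilon$ rather than along a sequence.

If the datum is allowed a corner, then $H$ may be taken close to a convex Hamiltonian. The rate of \cite{TY} is therefore unstable under perturbations that are small with any number of derivatives.

\begin{theorem} \label{IT:convex}
	For every $d \ge 2$, $k \in \NN$, and $\tau > 0$, there exist an admissible $H$ and a smooth convex $H_0 = H_0(p)$, with $\nor{H - H_0}{C^k} \le \tau$, such that \eqref{E:twosided} holds for a compactly supported Lipschitz datum that equals $|x_1|$ near the origin.
\end{theorem}

Our construction shares some features with Seeger's work \cite{Se} on the homogenization of pathwise equations, in which the Hamiltonians are multiplied by the derivatives of rough signals. Equation \eqref{E:main} has no signal, but we show that one can be hidden in the medium. The construction also gives information about the pathwise problem. By a result of Lions and Souganidis \cite{LS}, the solution map of $du + \oline{H}(Du) \cdot dW = 0$ extends continuously to all continuous paths only if $\oline{H}$ is a difference of convex functions, and \cite[Section 4.2]{Se} asks which $H$ have this property. Smoothness is not sufficient.

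\begin{theorem} \label{IT:dc}
	For the Hamiltonians constructed in Theorems \ref{IT:main} and \ref{IT:convex}, $\oline{H}$ is not a difference of convex functions.
\end{theorem}

We do not treat real-analytic Hamiltonians. Nor do we treat the case $d = 1$, for which the rate $\epsilon^{1/2}$ was conjectured in \cite{MTY}. The exponential factor in \eqref{E:twosided} has not been optimized.

Section \ref{S:strategy} explains the mechanism informally. Section \ref{S:assumptions} defines the Hamiltonian, and Section \ref{S:prelim} collects the standard theory together with a general subsolution. Theorems \ref{IT:convex}, \ref{IT:main}, and \ref{IT:dc} are proved in Sections \ref{S:cone}, \ref{S:smooth}, and \ref{S:dc}, in that order. The signals are built in the Appendix.

{\bf Notation.} We write $B_R$ for the closed ball of radius $R$ about the origin, $e_1,\ldots,e_d$ for the standard basis, and $\nor{\cdot}{A}$ for the supremum norm on $A$. The first two cell variables are $s := y_1$ and $z := y_2$, and a dot denotes differentiation in $s$. The relation $A \lesssim_k B$ means $A \le CB$ with $C$ depending only on $k$, and $A \lesssim B$ means the same with a universal constant.

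\section{The obstacle and the plan of the proof} \label{S:strategy}

This section is only a guide, and the proofs do not depend on it.

In \cite[Sections 2, 7, and 8]{Se}, the equation
\begin{equation}
	u^\epsilon_t + \sum_i H^i(Du^\epsilon,x/\epsilon) \dot W^i_t = 0 \label{E:pathwise}
\end{equation}
is analyzed by freezing the velocity $\xi = \dot W$ and solving the cell problem for each $\xi$. Two features of that analysis have counterparts here. First, the effective Hamiltonian is not additive in $\xi$. For instance, if $\rho \ge 0 = \rho(0)$ is coercive and $\max f = -\min f = 1$, then the effective constant of $\rho(Dv) + \xi f(y)$ is $|\xi|$, and the corrector depends on the sign of $\xi$. Second, the corrector must be replaced at every change of sign, and each replacement can add a multiple of $\epsilon$ to the error. A small signal can thus have a large effect if it changes sign often.

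To obtain a similar effect in an autonomous equation, we let the slope drive the signal. In microscopic variables, consider
\begin{equation}
	U_t + \rho(U_z) = \lambda X(U_{x_1}) f(z) + V(z), \qquad U(\cdot,0) = |x_1|. \label{E:model}
\end{equation}
Here $\rho = 0$ near the origin, $f = \pm 1$ and $V = 0$ on two intervals that we call lanes, and $V > 0$ between the lanes. At a fixed slope, the solution grows at the rate $-\lambda|X| \le 0$ of the slower lane, so the homogenized solution does not rise.

Suppose now that $X$ alternates between $1$ and $-1$ at slopes spaced $\lambda$ apart. In each lane, round off the corner of $|x_1|$ by a convex polygon that uses only the slopes at which that lane grows. If the sides have length of order $1/\lambda$, then the two polygons stay within a bounded distance of each other, and $\rho$ does not react. They rise at speed $\lambda$ for a time of order $\lambda^{-3}$. With $\epsilon = \lambda^3$, the resulting error is $\epsilon \lambda^{-2} = \epsilon^{1/3}$. A game with separate tracks and a cost for moving between them already underlies \cite{C2}, and the same exponents are familiar from online learning with switching costs \cite{DDKP}.

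The obstacle is that $\lambda X$ is bounded only in the Lipschitz norm. A bound in $C^k$ forces the amplitude down to $\lambda^k$, and the computation above then yields only $\epsilon^{k/(k+2)}$. So the function $X$ must not appear in $H$. It has to be generated by the dynamics in the cell.

For this purpose, we use an equation of the form \eqref{E:pathwise}, with the cell variable $s$ as the time of the signals. We choose $H$ so that, where $U_t = \mu$, the equation in the two lanes reads
\begin{equation}
	U_s + \pars{ \mu \dot W^0_s + z \dot W^1_s + \frac{c}{N} \sin(Nz) \dot W^2_s } U_z \pm \lambda z \dot W^3_s = \mu. \label{E:inner}
\end{equation}
The vector fields in \eqref{E:inner} do not commute. If a signal is run forward, followed by the sine field, and then run backward, what remains is a displacement that depends on $\mu$ in an oscillatory way. Repeating this doubles the length of the signal and multiplies the number of oscillations by almost $N$. After $m$ repetitions, coefficients of frequency $N$ have produced an output $X(\mu)$ with nearly $N^m$ changes of sign. The price of smoothness is a power of $N$, which is negligible for large $m$. The recursion is in the spirit of the commutator constructions of Barrington \cite{Ba} and Ben-Or and Cleve \cite{BC} in complexity theory.

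\section{Assumptions and the Hamiltonian} \label{S:assumptions}

\subsection{The scales.}
Fix a large integer $m_0$. For $m \ge m_0$, set
\begin{equation}
	\begin{gathered}
	N := 2^{m^2}, \qquad c := 2^{-m-1}, \qquad K := N^{m-2}, \qquad \lambda := N^{-m-4}, \\
	\eta := N^{-\sqrt{m}}, \qquad \delta := 2^{-m-4}, \qquad \nu := \eta/\delta.
	\end{gathered} \label{E:scales}
\end{equation}
We attach the index $m$ only when several values of $m$ are in play. For any universal $C$, we have $C^m \le N^{1/2}$ once $m_0$ is large, and inequalities of this kind are used without comment. The numbers $\nu_m$ are at most $1$ and decrease to $0$ faster than any power of $2^{-m}$.

It is convenient to make $H$ periodic with respect to $20\ZZ^d$. Replacing $H(p,y)$ by $H(p,20y)$ restores the lattice $\ZZ^d$. This leaves $\oline{H}$ unchanged, and changes $\epsilon$ and the $C^k$ norms by fixed factors.

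\subsection{The signals.}
Given smooth $W^0,W^1,W^2$ and $|\mu| \le 1$, let $\Psi^\mu_{s,s'}: \RR \to \RR$ be the flow, from time $s$ to time $s'$, of
\begin{equation}
	\dot z = b_\mu(s,z) := \mu \dot W^0_s + z \dot W^1_s + \frac{c}{N} \sin(Nz) \dot W^2_s. \label{E:ode}
\end{equation}
Set $G_\mu := \Psi^\mu_{0,1/2}$ and $X(\mu) := G_\mu(0)$. The following is proved in the Appendix.

\begin{proposition} \label{P:signals}
	For each $m \ge m_0$, there exist $W^0,W^1,W^2$ whose derivatives are $1$-periodic, are supported in $(0,1/2) + \ZZ$, and satisfy $\|\dot W^i\|_{C^k} \lesssim_k N^{k+1/2}$ for all $k \ge 0$, such that the following hold for $|\mu| \le 1$.
	\begin{enumerate}[(a)]
	\item $0 < G_\mu' \le 2/N$, $|X(\mu)| \le 2c$, and $0 < \partial_z \Psi^\mu_{s,1/2} \le 2N^m$ for $0 \le s \le 1/2$.
	\item Equation \eqref{E:ode} has a $1$-periodic solution $\zeta_\mu$ with $|\zeta_\mu| \le 3$, and $z_\mu := \zeta_\mu(0)$ satisfies $|z_\mu| \le 1$.
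	\item There exist $-1/4 \le \mu_0 < \mu_1 < \cdots < \mu_{4K} \le 1/4$ such that
	\[
		(-1)^j X(\mu_j) \ge \frac{c}{4} \quad \text{and} \quad \mu_{j+1} - \mu_j \ge \frac{c}{2(6N)^m}.
	\]
	\end{enumerate}
\end{proposition}

The fourth signal does not depend on $m$. We take $\dot W^3$ smooth, $1$-periodic, and supported in $(1/2,1) + \ZZ$, with $0 \le \dot W^3 \le 4$, $W^3_0 = 0$, and $W^3_1 = 1$.

\subsection{The perturbations.}
Fix smooth functions $\chi,V,\beta,\rho : \RR \to [0,1]$ as follows:
\begin{itemize}
\item $\chi = 1$ on $[-4,4]$, and $\chi$ is supported in $(-5,5)$;
\item $V$ is $10$-periodic, $V = 0$ on $[-3,3]$, and $V = 1$ on $[4,6]$;
\item $\beta = 1$ on $[-2,2]$, and $\beta$ is supported in $(-3,3)$;
\item $\rho = 0$ on $[-1/2,1/2]$, and $\rho = 1$ outside $(-1,1)$.
\end{itemize}
For $F = F(s,z)$, let $[F]_+$ and $[F]_-$ be the functions that equal $\chi(z)F$ for $|z| \le 5$ and satisfy $[F]_\pm(s,z+10) = \pm [F]_\pm(s,z)$. The two lanes are
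\[
	\mcl O_+ := \{ y : z \in [-4,4] + 20\ZZ \} \quad \text{and} \quad \mcl O_- := \{ y : z \in [6,14] + 20\ZZ\}.
\]
Outside the lanes, $V = 1$. Define
\[
	B := \left[ z \dot W^1 + \frac{c}{N} \sin(Nz) \dot W^2 \right]_+, \qquad B' := [\dot W^0]_+, \qquad f := \lambda [ z \dot W^3]_-.
\]
Then $|B|, |B'| \le N$, and $B + \mu B' = b_\mu$ for $|z| \le 4$. For $|r| \le 3$ and $|q| \le 3N^{-2}$, set
\[
	M(r,q,y) := \frac{r + qB(y) + f(y) + V(z)}{1 - qB'(y)}.
\]
The denominator lies in $[1/2,2]$. The purpose of the quotient is the identity, valid for every $\mu \in \RR$,
\begin{equation}
	M - \mu = \frac{E_\mu}{1 - qB'}, \quad \text{where} \quad E_\mu(r,q,y) := r - \mu + q(B + \mu B') + f + V. \label{E:level}
\end{equation}
Taking $\mu = r$ gives $|M - r| \le 2$. Finally, define
\[
	R_m(r,q,y) := \beta(r) \beta(N^2 q) \pars{ 3\rho(r) + 3\rho(N^2 q) + r - M(r,q,y) },
\]
extended by zero to all $(r,q)$. It is immediate that
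\begin{equation}
	\begin{cases}
	R_m = r - M & \text{if } |r| \le 1/2 \text{ and } |q| \le N^{-2}/2, \\
	R_m \ge r - M & \text{if } |r| \le 2 \text{ and } |q| \le 2N^{-2}, \\
	R_m \ge 1 & \text{if } |r| \le 2 \text{ and } N^{-2} \le |q| \le 2N^{-2}, \\
	R_m \ge 0 & \text{if } |r| \ge 1.
	\end{cases} \label{E:R}
\end{equation}
As functions of $Ny$, the coefficients $N^{-2}B$, $N^{-2}B'$, $f$, and $V$ have derivatives of every order bounded uniformly in $m$. The same is then true of $R_m$ as a function of $(r,N^2q,Ny)$, and so
\begin{equation}
	\nor{R_m}{C^k} \lesssim_k N^{2k}. \label{E:Rbound}
\end{equation}

\subsection{The Hamiltonian.}
Let $P_m := -2^{-m}$. The intervals $I_m := [P_m - 3\delta_m, P_m + 3\delta_m]$ are disjoint and increase to $0$. We assume that $h \in C^\oo(\RR)$ is coercive, has bounded derivatives of every positive order, and, for all $m \ge m_0$,
\begin{equation}
	h = \ell_m \text{ on } I_m \quad \text{and} \quad h \ge \ell_m \text{ on } [-1,1], \quad \text{where } \ell_m \text{ is affine with slope } -\nu_m. \label{A:h}
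\end{equation}

Such functions exist. Choose smooth nonincreasing $S_m$ that pass from $1$ to $0$ in the gap between $I_m$ and $I_{m+1}$, with $\nor{S_m}{C^k} \lesssim_k 2^{mk}$. Define $h_*$ by
\[
	h_*(0) = 0 \quad \text{and} \quad h_*' = - \sum_{m \ge m_0} (\nu_m - \nu_{m+1}) S_m.
\]
The series converges in every $C^k$. Thus $h_*$ is smooth and convex, $h_*' = -\nu_m$ on $I_m$, and $0 \le h_* \le 1$ on $[-1,1]$. Condition \eqref{A:h} holds whenever
\begin{equation}
	h = h_* \text{ on } [-1/4,1/4] \quad \text{and} \quad h \ge h_* \text{ on } [-1,1]. \label{A:hstar}
\end{equation}

Let $\kappa$ be a mollification of $t \mapsto (|t|-2)_+$ that vanishes on $[-1,1]$. Our Hamiltonian is
\begin{equation}
	H(p,y) := h(p_1) + \sum_{i=2}^d \kappa(p_i) + \sum_{m \ge m_0} \eta_m R_m \pars{ \frac{p_1 - P_m}{\delta_m}, \frac{p_2}{\delta_m}, y}. \label{E:H}
\end{equation}
By \eqref{E:Rbound}, the $m$-th term of the series has $C^k$ norm $\lesssim_k N^{3k - \sqrt{m}}$. The series therefore converges in every $C^k$, and its $C^k$ norm tends to $0$ as $m_0 \to \oo$. Up to the change of lattice, $H$ is admissible. The $m$-th term vanishes unless $p_1 \in I_m$, so, for $|r| \le 3$ and $|q| \le 3N^{-2}$,
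\begin{equation}
	H\pars{ (P_m + \delta r)e_1 + \delta q e_2, y} = h(P_m) - \eta r + \eta R_m(r,q,y). \label{E:local}
\end{equation}

\section{Preliminary results} \label{S:prelim}

\subsection{Comparison and the cell problem}

We use the following facts; see \cite{LPV}, \cite{E}, and the book of Tran \cite{T}. Part (c) is from \cite{CDI}, in its standard form for the Cauchy problem (see \cite{T} and \cite[Section 3.4]{Se}).

\begin{lemma} \label{L:standard}
	Let $H$ be Lipschitz, coercive in $p$, and periodic in $y$.
	\begin{enumerate}[(a)]
	\item Lipschitz sub- and super-solutions of \eqref{E:main} that are ordered on $B_R$ at time $0$ are ordered on $B_{R - \mcl L t}$ at time $t$, where $\mcl L$ is the Lipschitz constant of $H$ in $p$. The same holds for \eqref{E:effective}.
	\item For each $p$, $\oline{H}(p)$ is the unique constant for which $H(p+Dv,y) = \oline{H}(p)$ has a periodic viscosity solution $v$. It depends on $p$ in a Lipschitz way, and, for every periodic $w \in C^1$,
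	\[
		\min_y H(p+Dw,y) \le \oline{H}(p) \le \max_y H(p+Dw,y).
	\]
	\item If $u_0$ is bounded and Lipschitz, then $\nor{u^\epsilon - u}{\RR^d \times [0,1]} \le C\epsilon^{1/3}$ for $0 < \epsilon < 1$, with $C$ independent of $\epsilon$.
	\end{enumerate}
\end{lemma}

By part (a), we may work with unbounded Lipschitz data. Multiplying $u_0$ by a cutoff that equals $1$ on a large ball changes neither $u^\epsilon$ nor $u$ in $B_1 \times [0,1]$.

\subsection{A subsolution that switches between slopes}

From now on, $U$ and $\oline{U}$ denote the solutions of
\begin{equation}
	U_t + H(DU,x) = 0, \qquad \oline{U}_t + \oline{H}(D\oline{U}) = 0, \qquad U(x,0) = \oline{U}(x,0) = |x_1|. \label{E:cone}
\end{equation}
The next lemma makes the polygons of Section \ref{S:strategy} rigorous. It allows unevenly spaced slopes, because those of Proposition \ref{P:signals}(c) may have large gaps.

\begin{lemma} \label{L:polygon}
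	Let $H$ be as in Lemma \ref{L:standard}, $\ell(p) = \ell(0) - \nu p$, $K \in \NN$, and $a,\gamma,\Gamma,\Delta > 0$. Let $-1 \le p_0 < \cdots < p_{4K} \le 1$ satisfy $p_{j+1} - p_j \ge \Delta(p_{4K} - p_0)$, and let $w_0,\ldots,w_{4K} \in C^1$ be periodic with $|w_j| \le 2a$. Set
	\[
		H_j(y) := H(p_j e_1 + Dw_j(y),y) - \ell(p_j).
	\]
	Assume that $H_j \le \Gamma$ for all $j$, and that, for each $0 < j < 4K$ and each $y$,
	\begin{equation}
		H_j(y) \le -\gamma \quad \text{or} \quad w_j(y) + a < \min\pars{ w_{j-1}(y), w_{j+1}(y)}. \label{A:alternative}
	\end{equation}
	Then
	\[
		U(-\nu t e_1,t) \ge (\gamma - \ell(0))t - 4a \quad \text{for} \quad 0 \le t \le T_* := \frac{aK^3\Delta}{\gamma + \Gamma}.
	\]
\end{lemma}

\begin{proof}
	Put $\tau_i := p_{i+1} - p_i$ and
	\[
		A(p) := \sum_{i=1}^{2K-1} \frac{a}{\tau_i} (p_i - p)_+ + \sum_{i=2K}^{4K-1} \frac{a}{\tau_i} (p - p_i)_+.
	\]
	Then $A \ge 0$ and $A(p_{2K}) = 0$. By the Cauchy-Schwarz inequality, any $K$ of the numbers $1/\tau_i$ add up to at least $K^2/(p_{4K} - p_0)$. For $K \le i < 3K$, both $p_i - p_0$ and $p_{4K} - p_i$ are at least $K\Delta(p_{4K} - p_0)$. Keeping only these indices gives
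	\begin{equation}
		\min\pars{ A(p_0), A(p_{4K})} \ge aK^3\Delta. \label{E:height}
	\end{equation}

	Define
	\begin{align*}
		\phi_j(x,t) &:= p_j x_1 - t\ell(p_j) + w_j(x) - A(p_j) + \gamma t && \text{for } 0 \le j \le 4K, \\
		\psi_j(x,t) &:= p_j x_1 - t\ell(p_j) + w_j(x) - \Gamma t && \text{for } j = 0, 4K,
	\end{align*}
	and $\underline{U} := \max( \psi_0, \phi_1, \ldots, \phi_{4K-1}, \psi_{4K})$. By \eqref{E:height}, $\psi_j \ge \phi_j$ for $j = 0,4K$ and $t \le T_*$. Hence $\underline{U} \ge \phi_j$ for every $j$ on this time interval.

	We claim that $\underline{U}$ is a sub-solution for $0 < t < T_*$. A test function that touches $\underline{U}$ from above at $(x,t)$ also touches each function that attains the maximum there. It is thus enough to check the classical inequality for such a function at $(x,t)$. For $\psi_0$ and $\psi_{4K}$, it follows from $H_j \le \Gamma$.

	Suppose that $\underline{U}(x,t) = \phi_j(x,t)$ with $0 < j < 4K$. Write $p_j = \theta p_{j-1} + (1-\theta)p_{j+1}$, where $\theta = \tau_j/(\tau_{j-1} + \tau_j)$. Only the $j$-th term of $A$ fails to be affine on $[p_{j-1},p_{j+1}]$, so
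	\[
		\theta A(p_{j-1}) + (1-\theta) A(p_{j+1}) - A(p_j) = \frac{a}{\tau_j} \cdot \frac{\tau_{j-1}\tau_j}{\tau_{j-1} + \tau_j} \le a.
	\]
	Since $\ell$ is affine, we obtain, at $(x,t)$,
	\[
		0 \ge \theta \phi_{j-1} + (1-\theta)\phi_{j+1} - \phi_j \ge \min(w_{j-1},w_{j+1}) - w_j - a.
	\]
	This excludes the second alternative in \eqref{A:alternative}. Therefore $\partial_t \phi_j + H(D\phi_j,x) = \gamma + H_j(x) \le 0$, and the claim follows.

	Since $\underline{U}(x,0) \le |x_1| + 2a$, comparison yields $U \ge \phi_{2K} - 2a$ for $t \le T_*$. Evaluating at $x = -\nu t e_1$ gives the result.
\end{proof}

\section{Slow homogenization from a corner} \label{S:cone}

We now take $H$ as in \eqref{E:H} and compare the two solutions in \eqref{E:cone} at large times.

\begin{theorem} \label{T:cone}
	Assume \eqref{A:h}. Then, for every sufficiently large $T$, there exists $x_T \in B_T$ such that
	\[
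		U(x_T,T) - \oline{U}(x_T,T) \ge T^{2/3} e^{-2(\log T)^{5/6}} - 1.
	\]
\end{theorem}

Two lemmas are needed. The first says that the perturbations produce no growth at any fixed slope, because one of the two lanes is always unfavorable.

\begin{lemma} \label{L:frozen}
	Assume \eqref{A:h}. Then $\oline{H}(pe_1) \ge h(p)$ for all $p \in \RR$. If $p = P_m + \delta\mu$ with $|\mu| < 1$, then
	\begin{equation}
		\oline{H}(pe_1) \ge h(p) + \tfrac12 \eta \lambda |z_\mu|. \label{E:frozen}
	\end{equation}
\end{lemma}

\begin{proof}
	If $|p - P_m| \ge \delta_m$ for every $m$, then $H(pe_1,\cdot) \ge h(p)$ by \eqref{E:R}, and Lemma \ref{L:standard}(b) applies with $w = 0$. It remains to prove \eqref{E:frozen}.

	Write $\zeta = \zeta_\mu$. Since $\zeta = z_\mu$ on $[1/2,1]$ and $f$ changes sign under $z \mapsto z+10$, we may choose $z_0 \in \{0,10\}$ such that the curve $y(s) := (s,z_0 + \zeta(s))$ satisfies
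	\begin{equation}
		f(y(s)) = -\lambda|z_\mu| \dot W^3_s, \qquad V(z_0 + \zeta(s)) = 0, \qquad (B + \mu B')(y(s)) = \dot\zeta(s). \label{E:orbit}
	\end{equation}
	Let $\vartheta$ be a $1$-periodic function with $\dot\vartheta = \lambda|z_\mu|(\dot W^3 - 1)$. For $\iota > 0$, set
	\[
		\phi(y) := \delta \pars{ \vartheta(s) + 2N^{-2} \sqrt{ \iota^2 + (z - z_0 - \zeta(s))^2 } }.
	\]

	Let $v$ be a periodic corrector for $pe_1$. The function $v - \phi$ is periodic in every variable except $z$ and tends to $-\oo$ as $|z| \to \oo$. It therefore attains its maximum at some $y$. At that point,
	\[
		pe_1 + D\phi = (P_m + \delta r)e_1 + \delta q e_2, \qquad |q| \le 2N^{-2}, \qquad r = \mu + \dot\vartheta - q\dot\zeta.
	\]
	Since $|\dot\zeta| \le 2N$, we have $|r - \mu| \le 1/2$. The sub-solution inequality for $v$, \eqref{E:local}, and $h(p) = h(P_m) - \eta\mu$ give
	\[
		\oline{H}(pe_1) - h(p) \ge \eta \pars{ R_m(r,q,y) - r + \mu}.
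	\]

	If $|q| \ge N^{-2}$, then the right side is at least $\eta/2$ by \eqref{E:R}, and \eqref{E:frozen} follows. Otherwise, the formula for $\phi$ shows that $|z - z_0 - \zeta(s)| \le \iota$. In this case, \eqref{E:orbit} yields
	\[
		E_\mu(r,q,y) = \dot\vartheta + q\pars{ B + \mu B' - \dot\zeta} + f + V = -\lambda|z_\mu| + O(\iota),
	\]
	where the implied constant depends only on $m$. By \eqref{E:R} and \eqref{E:level},
	\[
		R_m - r + \mu \ge \mu - M \ge \tfrac12 \lambda|z_\mu| - O(\iota).
	\]
	Sending $\iota \to 0$ completes the proof.
\end{proof}

The second lemma shows that, lane by lane, the equation grows at a rate governed by $\pm\lambda X(\mu)$. Put $a := \delta N^{-3}$.

\begin{lemma} \label{L:lanes}
	Assume \eqref{A:h}. Let $|\mu| \le 1/4$, $p = P_m + \delta\mu$, and $\sigma \in \{-1,1\}$. Then there exists a smooth periodic $w$, with $|w| \le 2a$ everywhere and $|w \mp \sigma a| < a/2$ on $\mcl O_\pm$, such that
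	\[
		H(pe_1 + Dw,y) = h(p) - \eta\, \theta(y) E(y),
	\]
	where $1/2 \le \theta \le 2$,
	\[
		E \ge \lambda \pars{ \pm X(\mu) - 32/N} \text{ on } \mcl O_\pm, \quad \text{and} \quad E \ge 1/2 \text{ outside } \mcl O_+ \cup \mcl O_-.
	\]
\end{lemma}

\begin{proof}
	Write $G = G_\mu$ and $X = X(\mu)$. For $z \in \RR$, define
	\[
		\omega(s,z) := sX +
		\begin{cases}
			\Psi^\mu_{s,1/2}(z) & \text{if } 0 \le s \le 1/2, \\
			z + W^3_s \pars{ G(z) - X - z} & \text{if } 1/2 \le s \le 1.
		\end{cases}
	\]
	Near $s = 0$, $1/2$, and $1$, this equals $G(z) + sX$, $z + sX$, and $G(z) + (s-1)X$, respectively. Hence $\omega$ extends to a smooth function that is $1$-periodic in $s$.

	For $s \le 1/2$, the function $\Psi^\mu_{s,1/2}(z)$ is constant along solutions of \eqref{E:ode} and $\dot W^3 = 0$. For $s \ge 1/2$, we have $b_\mu = 0$. In both cases,
	\begin{equation}
		\omega_s + b_\mu \omega_z + z \dot W^3 = X + \dot W^3 \pars{ G(z) - X}. \label{E:omega}
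	\end{equation}
	By Proposition \ref{P:signals}(a), the last term has modulus at most $32/N$ when $|z| \le 4$. Parts (a) and (b) of the same proposition, together with $\Psi^\mu_{s,1/2}(\zeta_\mu(s)) = z_\mu$ and \eqref{E:omega}, give, for $|z| \le 5$,
	\[
		|\omega_z| \le 2N^m, \qquad |\omega| \le 20N^m, \qquad |\omega_s| \lesssim N^{m+1}.
	\]

	Set $\tilde w := [\sigma N^{-3} + \lambda\omega]_-$ and $w := \delta \tilde w$. Since $\lambda N^m = N^{-4}$, the stated bounds on $w$ hold, and $|D\tilde w| \lesssim N^{-3}$. In particular, the first line of \eqref{E:R} applies with $r = \mu + \tilde w_s$ and $q = \tilde w_z$. Then \eqref{E:local} and \eqref{E:level} give the desired identity with
	\[
		\theta = \frac{1}{1 - qB'} \quad \text{and} \quad E = \tilde w_s + (B + \mu B') \tilde w_z + f + V.
	\]
	On $\mcl O_\pm$, the quantity $E - V$ is $\pm\lambda$ times the left side of \eqref{E:omega}, evaluated in the coordinate of that lane. Outside the lanes, $V = 1$ and $|E - V| \lesssim N^{-2}$. The lower bounds on $E$ follow.
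\end{proof}

\begin{pfcone}
	Fix $m \ge m_0$. We first bound $\oline{U}$ from above. Consider
	\[
		(x,t) \mapsto |x_1 + \nu t| - \ell_m(0)t.
	\]
	Every element of its subdifferential has the form $(pe_1,-\ell_m(p))$ with $|p| \le 1$. By Lemma \ref{L:frozen} and \eqref{A:h}, $\oline{H}(pe_1) \ge \ell_m(p)$ for these $p$. The function is thus a super-solution of the effective equation, and
	\begin{equation}
		\oline{U}(-\nu t e_1,t) \le -\ell_m(0)t \quad \text{for all } t \ge 0. \label{E:upper}
	\end{equation}

	Next, let $\mu_j$ be as in Proposition \ref{P:signals}(c), and set $p_j := P_m + \delta\mu_j$. Let $w_j$ be given by Lemma \ref{L:lanes} with $\mu = \mu_j$ and $\sigma = (-1)^j$. We verify the hypotheses of Lemma \ref{L:polygon} with
	\[
		\ell = \ell_m, \qquad \gamma = \frac{\eta\lambda c}{16}, \qquad \Gamma = 2\eta\lambda, \qquad \Delta = \frac{c}{(6N)^m}.
	\]
	The spacing condition holds because $\mu_{4K} - \mu_0 \le 1/2$. Outside the lane $\mcl O_{-\sigma}$, we have $E \ge \lambda c/8$, and so $H_j \le -\gamma$. In that lane, $E \ge -\lambda$, and so $H_j \le \Gamma$. There we also have $w_j < -a/2$ and $w_{j \pm 1} > a/2$, which is the second alternative in \eqref{A:alternative}.

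	By \eqref{E:scales},
	\[
		T_* \ge \frac{aK^3\Delta}{3\eta\lambda} = \frac{\delta c}{3 \cdot 6^m \eta} N^{3m-5} \ge N^{3m-6} =: T_m.
	\]
	Lemma \ref{L:polygon} and \eqref{E:upper} therefore imply that
	\begin{equation}
		(U - \oline{U})(-\nu_m T e_1,T) \ge \gamma T - 4a \ge N^{-m-5-\sqrt{m}}\, T - 1 \quad \text{for } 0 \le T \le T_m. \label{E:gain}
	\end{equation}

	Given a large $T$, choose $m$ with $T_{m-1} < T \le T_m$. Then
	\[
		\log_2 T \ge (m-1)^2(3m-9) \ge m^2(3m-15).
	\]
	It follows that $T^{1/3} \ge N^{m-5}$ and $m^3 \le \log_2 T$. Consequently,
	\[
		N^{-m-5-\sqrt{m}} \ge T^{-1/3} N^{-10-\sqrt{m}} \ge T^{-1/3}\, 2^{-2m^{5/2}} \ge T^{-1/3} e^{-2(\log T)^{5/6}}.
	\]
	Inserting this in \eqref{E:gain} proves the theorem with $x_T = -\nu_m T e_1$.
\end{pfcone}

\begin{pfconvex}
	Take $h = h_* + \kappa$, which is convex and coercive and satisfies \eqref{A:hstar}. Let $H_0$ consist of the first two terms of \eqref{E:H}, and choose $m_0$ so large that the series has $C^k$ norm at most $20^{-k}\tau$.

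	For $u_0 = |x_1|$, uniqueness gives $u^\epsilon(x,t) = \epsilon U(x/\epsilon,t/\epsilon)$ and $u(x,t) = \epsilon \oline{U}(x/\epsilon,t/\epsilon)$. Theorem \ref{T:cone} with $T = 1/\epsilon$ yields, for small $\epsilon$,
	\[
		\sup_{B_1} (u^\epsilon - u)(\cdot,1) \ge \epsilon^{1/3} e^{-2|\log\epsilon|^{5/6}} - \epsilon.
	\]
	This implies the lower bound in \eqref{E:twosided}, even after the change of lattice. We conclude by cutting off $u_0$ outside a large ball and applying Lemma \ref{L:standard}(c).
\end{pfconvex}

\section{Slow homogenization from a smooth datum} \label{S:smooth}

We now choose $h$ so that a smooth datum develops the corner $|x_1|$ in finite time. Let $h$ be smooth and satisfy \eqref{A:hstar} and
\begin{equation}
	h = 1 \text{ on } [-1,-1/2], \quad h(p) = p^2 - 12p + 12 \text{ on } [1,3], \quad h(p) = |p| \text{ for } |p| \ge 4. \label{A:hshock}
\end{equation}
These requirements are compatible, because $h_* \le 1$ on $[-1,1]$, $h_*(1) = 0$, and $h(1) = 1$. Note that $h(2) = -8$ and $h(3) = -15$.

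\begin{lemma} \label{L:corner}
	Assume \eqref{A:hstar} and \eqref{A:hshock}. There exists a smooth Lipschitz $u_0$ such that, for all $\epsilon > 0$ and $x \in \RR^d$,
	\[
		u(x,1/2) \le |x_1| \le u^\epsilon(x,1/2).
	\]
\end{lemma}

\begin{proof}
	Let a pair $(p,k)$ stand for the affine function $px_1 - kt$. For $t \le 0$, define two continuous, piecewise affine functions by listing their pieces from left to right:
	\begin{align*}
		\oline{\phi} &: \quad (-1,1), \ (1,-3), \ (3,-15), \ (1,1), && \text{with corners at } x_1 = 2|t|, \ 6|t|, \ 8|t|; \\
		\underline{\phi} &: \quad (-1,1), \ (3,-15), \ (2,-8), \ (1,1), && \text{with corners at } x_1 = 4|t|, \ 7|t|, \ 9|t|.
	\end{align*}
	Both are positively $1$-homogeneous in $(x_1,t)$, and both equal $|x_1|$ at $t = 0$. At a convex corner, the superdifferential is empty, and the subdifferential consists of the vectors $(pe_1,-k)$ with $(p,k)$ on the segment joining the two adjacent pairs. At a concave corner, the roles are exchanged.

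	The convex corners of $\oline{\phi}$ are the first two. The corresponding segments are $k = -1-2p$ for $p \in [-1,1]$ and $k = 3-6p$ for $p \in [1,3]$. The first lies below the graph of $h$, since $h = 1$ on $[-1,-1/2]$ and $h \ge 0$ on $[-1/2,1]$. The second is tangent at $p = 3$ to the parabola in \eqref{A:hshock}, so it also lies below the graph. Together with $h(1) = 1$ and Lemma \ref{L:frozen}, this shows that $\oline{\phi}$ is a super-solution of the effective equation for $t < 0$.

	The four pairs of $\underline{\phi}$ lie on the graph of $h$. Its concave corners are the last two, and the corresponding chords lie above the graph because $h$ is convex on $[1,3]$. Moreover, $H(pe_1,\cdot) = h(p)$ for $p = -1$ and for $p \in [1,3]$. Hence, for every $\epsilon$, $\underline{\phi}$ is a sub-solution of the equation in \eqref{E:main} for $t < 0$.

	At $t = -1$, both functions are compared with
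	\[
		F(x_1) :=
		\begin{cases}
			1 - x_1 & \text{if } x_1 \le 4, \\
			3x_1 - 15 & \text{if } 4 \le x_1 \le 8, \\
			x_1 + 1 & \text{if } x_1 \ge 8.
		\end{cases}
	\]
	One checks that $\underline{\phi} \le F \le \oline{\phi}$, that $\underline{\phi} = F < \oline{\phi}$ near $4$, and that $\underline{\phi} < F = \oline{\phi}$ near $8$. Let $\tilde F$ be the convolution of $F$ with an even mollifier of small support. This raises $F$ slightly near $4$, lowers it slightly near $8$, and leaves it unchanged elsewhere. Thus $\underline{\phi}(\cdot,-1) \le \tilde F \le \oline{\phi}(\cdot,-1)$.

	By homogeneity, $u_0(x) := \frac12 \tilde F(2x_1)$ lies between $\underline{\phi}(\cdot,-1/2)$ and $\oline{\phi}(\cdot,-1/2)$. The result now follows by comparison.
\end{proof}

\begin{pfmain}
	Take $h$ and $u_0$ as in Lemma \ref{L:corner}, and put $T = 1/(2\epsilon)$. Comparison on the time interval $[1/2,1]$ gives
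	\[
		u^\epsilon(x,1) \ge \epsilon U(x/\epsilon,T) \quad \text{and} \quad u(x,1) \le \epsilon \oline{U}(x/\epsilon,T).
	\]
	At the point $\epsilon x_T \in B_1$, Theorem \ref{T:cone} then yields
	\[
		(u^\epsilon - u)(\epsilon x_T,1) \ge \epsilon \pars{ T^{2/3} e^{-2(\log T)^{5/6}} - 1}.
	\]
	For small $\epsilon$, this implies the lower bound in \eqref{E:twosided}, also after the change of lattice. Multiplying $u_0$ by a smooth cutoff does not affect this bound, and the upper bound is Lemma \ref{L:standard}(c).
\end{pfmain}

\section{The regularity of the effective Hamiltonian} \label{S:dc}

The oscillations of $X$ are invisible in $H$, but Lemmas \ref{L:frozen} and \ref{L:lanes} show that $\oline{H}$ records them.

\begin{pfdc}
	Set $F(p) := \oline{H}(pe_1) - h(p)$. If $\oline{H}$ were a difference of convex functions, then $F'$ would have bounded variation on $[-1,0]$.

	Fix $m$, and let $p_j = P_m + \delta\mu_j$ as before. Since $z_\mu = G_\mu(z_\mu)$, Proposition \ref{P:signals} gives $|z_{\mu_j}| \ge c/4 - 2/N \ge c/5$. Hence $F(p_j) \ge \eta\lambda c/10$ by \eqref{E:frozen}. On the other hand, the continuous function $X$ vanishes at some $\mu \in (\mu_j,\mu_{j+1})$. At the corresponding slope, Lemmas \ref{L:lanes} and \ref{L:standard}(b) give
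	\[
		F(P_m + \delta\mu) \le 64\eta\lambda/N \le \eta\lambda c/20.
	\]
	So, on each interval $[p_j,p_{j+1}]$, $F$ first drops and then rises by at least $\eta\lambda c/20$.

	At least $K$ of these $4K$ intervals have length at most $1/K$. On each such interval, the essential oscillation of $F'$ is at least $K\eta\lambda c/20$. The variation of $F'$ is therefore at least
	\[
		K^2 \eta\lambda c/20 = N^{m-8-\sqrt{m}}\, c/20,
	\]
	which is unbounded as $m \to \oo$.
\end{pfdc}

\appendix

\section{Construction of the signals} \label{S:signals}

\renewcommand{\thelemma}{\Alph{section}.\arabic{lemma}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}

Fix $m \ge m_0$ and $|\mu| \le 1$. We first describe $G_\mu$ as a composition of elementary maps, and then read off the signals from this composition.

\subsection{The recursion}

Let $\Theta$, $\Lambda$, and $\Phi$ be the time-one maps of the vector fields $\mu$, $(\log N)z$, and $\frac{c}{N}\sin(Nz)$ on $\RR$. Thus $\Theta(z) = z + \mu$ and $\Lambda(z) = Nz$. Along a trajectory of the third field, the phase $Nz$ moves by at most $c$ in unit time. Hence
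\begin{equation}
	|\Phi^{\pm 1}(z) - z| \le \frac{c}{N}, \quad \text{and} \quad \pm\pars{ \Phi(z) - z} \ge \frac{c}{2N} \text{ when } \sin(Nz) = \pm 1. \label{E:Phi}
\end{equation}
Define $g_0 := \Theta$ and, for $0 \le k < m$,
\begin{equation}
	g_{k+1}^{\pm 1} := \Lambda \circ g_k^{-1} \circ \Phi^{\pm 1} \circ g_k \circ \Lambda^{-1}. \label{E:recursion}
\end{equation}
The two maps in \eqref{E:recursion} are inverse to each other.

Expanding the recursion writes $g_k^{\pm 1}$ as a word in the letters $\Theta^{\pm 1}$, $\Lambda^{\pm 1}$, $\Phi^{\pm 1}$, and this word does not depend on $\mu$. We read the letters in the order in which they act. By induction, the word has $2^{k+2} - 3$ letters, of which $2^k - 1$ are $\Phi^{\pm 1}$. Also by induction,
\begin{equation}
	\begin{cases}
	\text{the number of letters $\Lambda^{-1}$ read so far, minus the number of letters $\Lambda$,} \\
	\text{stays between $0$ and $k$, and equals $0$ at the end of the word.}
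	\end{cases} \label{E:depth}
\end{equation}
The \emph{trajectory} of a point along a word is obtained by following the vector field of each letter, or its negative, for unit time.

\begin{lemma} \label{L:words}
	Let $0 \le k \le m$.
	\begin{enumerate}[(a)]
	\item $1/2 \le (g_k^{\pm 1})' \le 2$ and $|\partial_\mu g_k| \le (6N)^k$.
	\item $|g_k^{\pm 1}(z) - z|$ is at most $1$, and is at most $2c$ if $k \ge 1$.
	\item If $|z| \le 2$, then the trajectory of $z$ along the word of $g_k^{\pm 1}$ stays in $[-3,3]$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) The derivative of each letter $\Phi^{\pm 1}$ lies in $[e^{-c},e^c]$, and $2^m c = 1/2$. By \eqref{E:depth}, the dilations cancel in the chain rule. This gives the first bound.

	Let $L_k$ be the supremum of $|\partial_\mu g_k|$ over $z \in \RR$ and $|\mu| \le 1$, so that $L_0 = 1$. The first bound implies $|\partial_\mu g_k^{-1}| \le 2L_k$. Differentiating \eqref{E:recursion} gives $L_{k+1} \le N(2L_k + 4L_k)$.

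	(b) The case $k = 0$ is clear. With $z' := g_k(z/N)$, we have
	\begin{equation}
		g_{k+1}^{\pm 1}(z) - z = N \pars{ g_k^{-1}(\Phi^{\pm 1}(z')) - g_k^{-1}(z') }, \label{E:displacement}
	\end{equation}
	and the claim follows from (a) and \eqref{E:Phi}.

	(c) The case $k = 0$ is again clear. Assume the claim for $k$, and follow the five factors of \eqref{E:recursion}. The first moves $z$ monotonically to $z/N$. The second is covered by the induction hypothesis and, by (b), ends in $[-1-2/N,1+2/N]$. During the third, the trajectory stays in $[-2,2]$, so the induction hypothesis also covers the fourth. The fifth moves monotonically to $g_{k+1}^{\pm 1}(z)$, whose modulus is at most $2 + 2c \le 3$.
\end{proof}

\subsection{Counting the oscillations}

Set $X_k(\mu) := g_k(0)$. A \emph{crossing} of $X_k$ is a closed subinterval of $[-1/4,1/4]$ such that $X_k \ge c/4$ at one endpoint and $X_k \le -c/4$ at the other.

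\begin{lemma} \label{L:crossings}
	For $0 \le k \le m$, $X_k$ has at least $(Nc/8)^k$ crossings with disjoint interiors.
\end{lemma}

\begin{proof}
	The function $X_0(\mu) = \mu$ has the crossing $[-1/4,1/4]$. Taking $z = 0$ in \eqref{E:displacement} and using Lemma \ref{L:words}(a) and \eqref{E:Phi}, we find
	\begin{equation}
		\pm X_{k+1}(\mu) \ge c/4 \quad \text{whenever} \quad \sin(NX_k(\mu)) = \pm 1. \label{E:sign}
	\end{equation}
	The interval $[-Nc/4,Nc/4]$ contains at least $Nc/(2\pi) - 1$ points of $\pi/2 + \pi\ZZ$. On a crossing of $X_k$, the continuous function $NX_k$ takes all of these values, and the first times at which it does so are monotonically ordered. By \eqref{E:sign}, any two consecutive times are the endpoints of a crossing of $X_{k+1}$. Each crossing of $X_k$ therefore contains at least $Nc/(2\pi) - 2 \ge Nc/8$ crossings of $X_{k+1}$ with disjoint interiors.
\end{proof}

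\begin{pfsignals}
	Consider the word of $g_m \circ \Lambda^{-1}$, which has $n = 2^{m+2} - 2$ letters. Fix a nonnegative $\varphi \in C^\oo_c((0,1))$ with integral $1$, and put $\varphi_i(s) := 2n\,\varphi(2ns - i + 1)$ for $1 \le i \le n$. On the interval $[(i-1)/(2n), i/(2n)]$, set
	\[
		(\dot W^0, \dot W^1, \dot W^2) :=
		\begin{cases}
			(\pm\varphi_i,\, 0,\, 0) & \text{if the $i$-th letter is } \Theta^{\pm 1}, \\
			(0,\, \pm(\log N)\varphi_i,\, 0) & \text{if it is } \Lambda^{\pm 1}, \\
			(0,\, 0,\, \pm\varphi_i) & \text{if it is } \Phi^{\pm 1}.
		\end{cases}
	\]
	Let the three derivatives vanish on $[1/2,1]$, and extend them periodically. Their $C^k$ norms are $\lesssim_k (2n)^{k+1}\log N \le N^{k+1/2}$. On $[0,1/2]$, the solutions of \eqref{E:ode} are reparametrized trajectories along the word. Consequently,
	\[
		G_\mu(z) = g_m(z/N) \quad \text{and} \quad X = X_m.
	\]

	The first two bounds in (a) now follow from Lemma \ref{L:words}. For the third, differentiate the flow along a solution $z(\cdot)$ to obtain
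	\[
		\partial_z \Psi^\mu_{s,1/2} = \exp\pars{ W^1_{1/2} - W^1_s + c \int_s^{1/2} \cos(Nz(s'))\, \dot W^2_{s'} \, ds' }.
	\]
	By \eqref{E:depth}, $W^1_{1/2} - W^1_s \le m \log N$. The remaining term is at most $2^m c = 1/2$, so the derivative is at most $2N^m$.

	For (b), observe that $|G_\mu| \le 2c + 2/N \le 1$ on $[-1,1]$. Thus $G_\mu$ has a fixed point $z_\mu \in [-1,1]$. The solution of \eqref{E:ode} starting from $z_\mu$ is constant on $[1/2,1]$, and so it is $1$-periodic. It stays in $[-3,3]$ by Lemma \ref{L:words}(c).

	For (c), Lemma \ref{L:crossings} provides at least $(Nc/8)^m = 2^{-4m}N^{m-1} \ge 5K$ crossings of $X$ with disjoint interiors. When their endpoints are listed in increasing order, the sign of $X$ changes at least $5K$ times. We can therefore select $\mu_0 < \cdots < \mu_{4K}$ among them with $(-1)^j X(\mu_j) \ge c/4$. Finally, $|X(\mu_{j+1}) - X(\mu_j)| \ge c/2$, and the spacing bound follows from Lemma \ref{L:words}(a).
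\end{pfsignals}

\begin{thebibliography}{99}

\bibitem{Ba} D. A. Barrington, Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$, J. Comput. System Sci. 38 (1989), 150--164.

\bibitem{BC} M. Ben-Or and R. Cleve, Computing algebraic formulas using a constant number of registers, SIAM J. Comput. 21 (1992), 54--58.

\bibitem{Bu} D. Yu. Burago, Periodic metrics, Adv. Soviet Math. 9 (1992), 205--210.

\bibitem{CDI} I. Capuzzo-Dolcetta and H. Ishii, On the rate of convergence in homogenization of Hamilton-Jacobi equations, Indiana Univ. Math. J. 50 (2001), 1113--1129.

\bibitem{C1} W. Cooperman, A near-optimal rate of periodic homogenization for convex Hamilton-Jacobi equations, arXiv:2110.09430.

\bibitem{C2} W. Cooperman, Slow periodic homogenization for Hamilton-Jacobi equations, arXiv:2302.01879.

\bibitem{DDKP} O. Dekel, J. Ding, T. Koren, and Y. Peres, Bandits with switching costs: $T^{2/3}$ regret, Proceedings of the 46th ACM Symposium on Theory of Computing, 2014.

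\bibitem{E} L. C. Evans, Periodic homogenisation of certain fully nonlinear partial differential equations, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou, and S. R. S. Varadhan, Homogenization of Hamilton-Jacobi equations, unpublished manuscript, 1987.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, Fully nonlinear stochastic partial differential equations: non-smooth equations and applications, C. R. Acad. Sci. Paris S\'er. I Math. 327 (1998), 735--741.

\bibitem{LWZ} G. Liu, Z. Wang, and J. Zhang, Convergence rate of periodic homogenization for Hamilton-Jacobi equations with supercritical viscosity, arXiv:2611.20638.

\bibitem{MTY} H. Mitake, H. V. Tran, and Y. Yu, Rate of convergence in periodic homogenization of Hamilton-Jacobi equations: the convex setting, Arch. Ration. Mech. Anal. 233 (2019), 901--934.

\bibitem{Se} B. Seeger, Homogenization of pathwise Hamilton-Jacobi equations, J. Math. Pures Appl. 110 (2018), 1--31.

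\bibitem{T} H. V. Tran, Hamilton-Jacobi Equations: Theory and Applications, Graduate Studies in Mathematics 213, American Mathematical Society, 2021.

\bibitem{TY} H. V. Tran and Y. Yu, Optimal convergence rate for periodic homogenization of convex Hamilton-Jacobi equations, arXiv:2112.06896.

\end{thebibliography}

\end{document}
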